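\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A Cwikel--Lieb--Rozenblum inequality for the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed manifold of odd dimension $n\geq 3$, we bound the eta invariant of a coupled Dirac operator in terms of the curvature integral $\int|F|^{n/2}$, uniformly over all bundles and connections. As an application, the asymptotic formula for the spectral flow is extended to one forms in the critical Sobolev class. Examples show that the inequality and the error term of this formula are both optimal.
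\end{abstract}

\maketitle

\section{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS1} is a regularized count of the positive eigenvalues of a Dirac operator minus the negative ones. It is neither local nor continuous in the operator, and so its size is hard to estimate. The need for such an estimate, for connections of large curvature, arose in Taubes's proof of the three dimensional Weinstein conjecture \cite{T2}. Here we bound the eta invariant of an arbitrary coupled Dirac operator by a single conformally invariant integral of the curvature.

Let $(Y,g)$ be a closed, connected Riemannian spin manifold of dimension $n=2m+1\geq3$, with spin bundle $S$. A unitary connection $A$ on a Hermitian vector bundle $E$ defines a Dirac operator $D_A$ on $S\otimes E$. Write $|F_A|$ for the pointwise operator norm of the curvature. Our main result is the following.

\begin{thm}\label{thm:main}
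There is a constant $C$, independent of $E$ and $A$, such that
\begin{equation}\label{eq:main}
|\eta(D_A)|+\dim\ker D_A\leq C\rk E\left(1+\int_Y|F_A|^{\frac n2}\right).
\end{equation}
\end{thm}

No pointwise bound on the curvature is assumed, and none of its derivatives enter. The bound on the kernel is an instance of the Cwikel--Lieb--Rozenblum (CLR) inequality \cite{Cw,Li,Ro}. The new part is the bound on $\eta$, which depends on the whole spectrum. The proof also applies to spin$^c$ Dirac operators and twisted odd signature operators.

The reduced invariant $\bar\eta=\frac12(\eta+\dim\ker)$ measures the difference between the spectral flow and the Chern--Simons functional. For one of the two signs of Clifford multiplication, which we fix, the variation formula of \cite{APS3} reads
\begin{equation}\label{eq:aps}
\bar\eta(D_{A_1})-\bar\eta(D_{A_0})=\SF(D_{A_0},D_{A_1})-\CS(A_0,A_1),
\end{equation}
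where, along the segment $A_s$ from $A_0$ to $A_1$,
\[
\CS(A_0,A_1)=\int_0^1ds\int_Y\hat A(Y)\tr\left(\tfrac{i}{2\pi}\dot A_s\,e^{\frac{i}{2\pi}F_{A_s}}\right).
\]
The right hand side of \eqref{eq:aps} makes sense for connections of Sobolev class $W^{1,n/2}$, and we use it to define $\bar\eta$ for these.

\begin{cor}\label{cor:sf}
Any two unitary connections of class $W^{1,n/2}$ on $E$ satisfy
\[
|\SF(D_{A_0},D_{A_1})-\CS(A_0,A_1)|\leq C\rk E\left(1+\int_Y|F_{A_0}|^{\frac n2}+\int_Y|F_{A_1}|^{\frac n2}\right).
\]
\end{cor}

Now let $A_r=A_0+ra$ be a linear family on a line bundle, with $a$ an imaginary one form. For smooth $a$, Savale \cite{S1} proved that $\bar\eta(D_{A_r})=o(r^{n/2})$. Our second result shows that this needs no regularity beyond that in Corollary \ref{cor:sf}. Put
\[
\cs(a)=\frac1{(m+1)!}\left(\frac{i}{2\pi}\right)^{m+1}\int_Ya\wedge(da)^m .
\]

\begin{thm}\label{thm:littleo}
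Let $A_r$, $r\geq1$, be unitary connections of class $W^{1,n/2}$ on Hermitian line bundles $L_r$. If the forms $r^{-1}F_{A_r}$ lie in a compact subset of $L^{n/2}$, then $\bar\eta(D_{A_r})=o(r^{n/2})$ as $r\to\infty$. In particular, for smooth $A_0$ and every $a$ of class $W^{1,n/2}$,
\[
\SF(D_{A_0},D_{A_0+ra})=\cs(a)\,r^{m+1}+o(r^{\frac n2}).
\]
\end{thm}

It was asked in \cite{S1} how far the estimate $o(r^{n/2})$ can be improved. For forms of class $C^1$ it cannot be improved at all. The examples which show this also show that the exponent and the norm in \eqref{eq:main} are the best possible.

\begin{thm}\label{thm:sharp}
On the trivial line bundle over any $Y$ as above, the following hold.
\begin{enumerate}
\item For all large $r$ there is a smooth connection $A$ with $|F_A|\leq r$ everywhere and $|\bar\eta(D_A)|\geq C^{-1}r^{n/2}$.
\item For $1\leq p<\frac n2$ there is a sequence of smooth connections with $\|F_A\|_{L^p}\to0$ and $|\bar\eta(D_A)|\to\infty$.
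\item For every positive function $\varepsilon(r)\to0$ there is a form $a$ of class $C^1$ such that $\bar\eta(D_{d+ra})$ is not $O(\varepsilon(r)r^{n/2})$.
\end{enumerate}
\end{thm}

The earlier estimates of this kind known to us rest on pointwise control of the curvature. Cheeger and Gromov \cite{CG} bounded the eta invariant by the volume on manifolds of bounded geometry. Taubes \cite{T1,T2} compared the spectral flow with the Chern--Simons functional using pointwise bounds on the curvature and its derivatives. Dai and Li \cite{DL} treated smooth linear families on bundles of any rank. Cristofaro-Gardiner and Savale \cite{CGS} obtained the bound $O(r^{3/2})$ for solutions of Taubes's Seiberg--Witten equations, using $|\nabla^jF_A|\leq c_jr^{1+j/2}$. In dimension three, Theorem \ref{thm:main} needs only $|F_A|\leq r$ and gives $O(1+r^{1/2}\|F_A\|_{L^1})$. This is smaller whenever the curvature concentrates, as it does along Reeb orbits in \cite{T2}. For smooth contact forms and special metrics, finer results are due to Tsai \cite{Ts} and to Savale \cite{S2,S3}, who obtained the sharp order $r^m$. We make no new claim about a fixed smooth form.

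The same norm appears in the study of zero modes. Frank and Loss \cite{FL} gave a lower bound for the $L^{3/2}$ norm of a magnetic field that supports one. Corollary \ref{cor:sf} gives a sufficient condition in these terms. On the round $S^3$, if $|\int a\wedge da|>C(1+\int|da|^{3/2})$, then $D_{d+sa}$ has a kernel for some $s\in[0,1]$.

The proof of Theorem \ref{thm:main} rests on the inequalities $m<\frac n2<m+1$. We expand in powers of the curvature term of the Lichnerowicz formula. The terms of order at most $m$ are small, by a form of the cancellation of Bismut and Freed \cite{BF} which is uniform in $A$. The remainder, of order $m+1$, is summed by the CLR inequality. Such an expansion fails where the field is strong. We therefore replace $D_A$ by $D_A+iM$, where the mass $M$ is a function obtained from a logistic equation whose growth rate is the curvature. We then recover $\eta$ by Pauli--Villars regularization, which is classical for constant masses \cite{ADM}.

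Section \ref{sec:prelim} collects notation and standard facts. The mass is constructed in Section \ref{sec:mass}, and the associated heat traces are estimated in Section \ref{sec:heat}. Theorem \ref{thm:main} and Corollary \ref{cor:sf} are proved in Section \ref{sec:bound}, Theorem \ref{thm:littleo} in Section \ref{sec:measure}, and Theorem \ref{thm:sharp} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes positive constants that depend only on the Riemannian spin manifold $Y$. Connections are smooth unless stated otherwise. We write $D=D_A$ and $F=F_A$, and $\nabla$ for the connection on $S\otimes E$. The Laplacian on functions is $\Delta=d^*d$. Schatten norms are written $\|\cdot\|_{S_p}$ (see \cite{Si}), and $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. Clifford multiplication is skew-adjoint, with $c(\xi)^2=-|\xi|^2$. With $\kappa$ the scalar curvature, the Lichnerowicz formula is
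\[
D^2=\nabla^*\nabla+V,\qquad V=\tfrac\kappa4+c(F).
\]
By \cite[Section 2]{BF} we have $\tr(De^{-tD^2})=O(t^{1/2})$ as $t\to0$, and
\begin{equation}\label{eq:etaint}
\eta(D)=\int_0^\infty\tr\big(De^{-tD^2}\big)\frac{dt}{\sqrt{\pi t}}.
\end{equation}
The $O(t^{1/2})$ bound comes from the vanishing of heat coefficients, so it is uniform in compact smooth families of metrics.

Let $h_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}$. We use the standard bounds (see \cite[Section 3 and Lemma A.1]{S1})
\begin{equation}\label{eq:gauss}
e^{-t\Delta}(x,y)\leq Ce^th_{2t}(x,y),\qquad\int_Yh_t(x,x')h_{t'}(x',y)\,dx'\leq Ch_{4(t+t')}(x,y).
\end{equation}
If $Q\geq Q'>0$ are smooth functions, Kato's inequality \cite{HSU} gives
\[
\big|e^{-t(\nabla^*\nabla+Q)}(x,y)\big|\leq e^{-t(\Delta+Q')}(x,y).
\]
On integrating in $t$, the same holds for all negative powers. Hence the squared Hilbert--Schmidt norm of a product of such powers and of bundle endomorphisms is at most $2^m\rk E$ times that of the corresponding product of scalar operators. We refer to this as \emph{domination}.

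\begin{lem}\label{lem:clr}
Let $f\geq0$ be bounded and measurable, let $Q\geq1$, and put $J=f(\Delta+Q)^{-1}f$. Then $\tr J^{m+1}\leq C\|J\|^{1/2}\int_Yf^n$.
\end{lem}

\begin{proof}
The CLR inequality on $Y$, which follows from the Sobolev inequality by \cite{LS}, says that $f(\Delta+1)^{-1}f$ has at most $Cs^{-n/2}\int f^n$ eigenvalues above $s$. The same holds for the smaller operator $J$. Multiply by $(m+1)s^m$ and integrate over $0<s<\|J\|$.
\end{proof}

A \emph{mass} is a smooth positive function $\cM$ on $Y$. We attach to it the operators
\begin{align*}
T(\cM)&=\cM^{-\frac12}D\cM^{-\frac12},\\
X_\pm&=\cM(D\pm i\cM)^{-1}=\cM^{\frac12}(T(\cM)\pm i)^{-1}\cM^{-\frac12}.
\end{align*}
By conformal covariance, $T(\cM)$ is unitarily equivalent to the Dirac operator of the metric $\cM^2g$ coupled to $A$. Weyl's inequality between eigenvalues and singular values gives
\begin{equation}\label{eq:weyl}
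\tr\langle T(\cM)\rangle^{-p}\leq\|X_+\|_{S_p}^p.
\end{equation}
We call $\cM$ \emph{coercive} with constant $c_0>0$ if, for both signs and all $\psi$,
\begin{equation}\label{eq:coercive}
\|(D\pm i\cM)\psi\|^2\geq c_0\left(\|\nabla\psi\|^2+\|\cM\psi\|^2\right).
\end{equation}

\begin{lem}\label{lem:schatten}
If $\cM\geq1$ satisfies \eqref{eq:coercive} and $0\leq f\leq1$, then
\[
\|fX_\pm\|_{S_{n+1}}^{n+1}\leq Cc_0^{-m-1}\rk E\int_Y(f\cM)^n.
\]
\end{lem}

\begin{proof}
Let $Z=f\cM(\nabla^*\nabla+\cM^2)^{-1/2}$. By \eqref{eq:coercive}, $fX_\pm$ is the product of $Z$ and an operator of norm at most $c_0^{-1/2}$. The number $\|Z\|_{S_{n+1}}^{n+1}$ is the squared Hilbert--Schmidt norm of an alternating product of $m+1$ factors $Z,Z^*$. Apply domination, and then Lemma \ref{lem:clr} to $J=f\cM(\Delta+\cM^2)^{-1}f\cM$, which has norm at most one.
\end{proof}

Let $N(\cM)$ be the number of eigenvalues of $T(\cM)$ in $[-1,1]$.

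\begin{lem}\label{lem:sf}
If $B$ is a continuous Hermitian endomorphism with $|B|\leq\cM$, then $|\SF(D,D+B)|\leq N(\cM)$. If $\cM>1$, then $D$ has at most $N(\cM)$ eigenvalues in $[-1,1]$.
\end{lem}

\begin{proof}
The kernels of $D+s\cM$, $|s|\leq1$, have total dimension $N(\cM)$. Spectral flow is additive, and nonnegative along increasing paths. Hence $0\leq\SF(D-\cM,D+B)\leq N(\cM)$. Apply this to $B$ and $0$ for the first claim, and to the constants $\pm\min\cM$ for the second.
\end{proof}

Finally, $W^{1,n/2}\subset L^n$, and multiplication by an element of $L^n$ is compact from $H^1$ to $L^2$. So for $A$ of class $W^{1,n/2}$ the operator $D_A$ is self-adjoint on $H^1$, and its eigenvalues depend continuously on $A$. The functional $\CS$ is continuous by H\"older's inequality. It follows that every smooth $A'$ close enough to $A$ satisfies
\begin{equation}\label{eq:approx}
|\bar\eta(D_A)-\bar\eta(D_{A'})|\leq1+\#\big(\Spec(D_{A'})\cap[-1,1]\big).
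\end{equation}

\section{Construction of the mass}\label{sec:mass}

Fix $C_1\geq1$, depending only on $Y$, such that $|V|\leq C_1(1+|F|)$. Choose a smooth function $W$ with
\[
C_1(1+|F|)\leq W\leq C_1(2+|F|).
\]
Let $\alpha=\frac45$ if $n=3$, and $\alpha=2$ if $n\geq5$. Consider the logistic equation
\begin{equation}\label{eq:logistic}
\Delta u=(2W-v)u,\qquad v=u^{2/\alpha}.
\end{equation}
The constants for which $v=2\min W$ and $v=2\max W$ are a subsolution and a supersolution. So there is a smooth solution $u>0$ with $v\geq2$, and we fix one.

\begin{lem}\label{lem:integral}
We have
\begin{align}
\|v\|_{L^{n/2}}&\leq2\|W\|_{L^{n/2}},\label{eq:vnorm}\\
\|d\sqrt v\|_{L^{n/2}}^2&\leq C\left(1+\|2W-v\|_{L^{n/2}}\right)\|v\|_{L^{n/2}}.\label{eq:dvnorm}
\end{align}
\end{lem}

\begin{proof}
Let $\gamma=(n-2)/\alpha>1$. Multiplying \eqref{eq:logistic} by $u^{\gamma-1}$ gives
\[
0\leq(\gamma-1)\int u^{\gamma-2}|du|^2=\int(2W-v)v^{\frac n2-1},
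\]
and \eqref{eq:vnorm} follows from H\"older's inequality.

Next let $p=n/(\alpha+2)>1$ and $I=\int|du|^{2p}u^{-p}$. An integration by parts, as in \cite{LV}, gives
\[
(p-1)I=\int u^{1-p}\operatorname{div}\left(|du|^{2p-2}du\right)\leq CI^{1-\frac1p}\|\nabla^2u\|_{L^p}.
\]
By the Calder\'on--Zygmund estimate and \eqref{eq:logistic},
\[
I^{\frac1p}\leq C\left(\|\Delta u\|_{L^p}+\|u\|_{L^p}\right)\leq C\left(1+\|2W-v\|_{L^{n/2}}\right)\|v\|_{L^{n/2}}^{\alpha/2}.
\]
Now $|d\sqrt v|^2=\alpha^{-2}v^{1-\alpha/2}\,|du|^2/u$. H\"older's inequality with $\frac4n=\frac{2-\alpha}n+\frac1p$ gives \eqref{eq:dvnorm}.
\end{proof}

For a large constant $\Lambda\geq1$, depending only on $Y$, define
\[
M=\Lambda\sqrt v,\qquad M_\mu=M+\mu,\qquad w=\left(W+M^2+(n+2)|dM|\right)^{1/2}.
\]
Lemma \ref{lem:integral} shows that
\begin{equation}\label{eq:wnorm}
\int_Yw^n\leq C\left(1+\int_Y|F|^{\frac n2}\right).
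\end{equation}

\begin{prop}\label{prop:coercive}
If $\Lambda$ is large enough, the masses $lM_\mu$, for $l\geq1$ and $\mu\geq0$, are coercive with a constant that depends only on $n$. Moreover, as quadratic forms,
\begin{equation}\label{eq:wform}
w^2\leq C(\nabla^*\nabla+M^2),\qquad w^2\leq C(\Delta+M^2).
\end{equation}
\end{prop}

\begin{proof}
Let $\theta=\frac12d\log M=\frac1{2\alpha}d\log u$. Equation \eqref{eq:logistic} becomes
\[
d^*\theta=2\alpha|\theta|^2+\frac{2W-v}{2\alpha}.
\]
We use a modified connection, in the manner of Hijazi \cite{Hi}. For real $s$ and $b$, the squared norm of $\xi\mapsto\nabla_\xi\psi-s\,c(\xi)c(\theta)\psi-b\,\theta(\xi)\psi$ is
\[
|\nabla\psi|^2+2s\re\langle D\psi,c(\theta)\psi\rangle+(ns^2+b^2-2sb)|\theta|^2|\psi|^2-b\langle\theta,d|\psi|^2\rangle.
\]
Write $\|\theta\psi\|$ for $\|c(\theta)\psi\|$. Integration gives
\begin{multline}\label{eq:twistor}
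(2\alpha b+2sb-b^2-ns^2)\|\theta\psi\|^2+\frac b{2\alpha}\int(2W-v)|\psi|^2\\
\leq\|\nabla\psi\|^2+2s\re(D\psi,c(\theta)\psi).
\end{multline}
Taking $s=0$, with $b=2\alpha$ and then $b=\alpha$, we find
\begin{equation}\label{eq:hardy}
2W\leq\nabla^*\nabla+v,\qquad\alpha^2|\theta|^2\leq\nabla^*\nabla+\tfrac12v.
\end{equation}
The same computation proves these inequalities with $\Delta$ in place of $\nabla^*\nabla$. Since $|dM|\leq M^2+|\theta|^2$, they imply \eqref{eq:wform}.

Now take $s=1$ if $n=3$ and $s=\frac1n$ if $n\geq5$, and let $b=\alpha+s$. Insert $\|\nabla\psi\|^2\leq\|D\psi\|^2+\int W|\psi|^2$ into \eqref{eq:twistor}. Since $\alpha\leq b\leq4\alpha$, we obtain
\[
k^2\|\theta\psi\|^2\leq\|(D+s\,c(\theta))\psi\|^2+2\Lambda^{-2}\|M\psi\|^2,\qquad k^2=(\alpha+s)^2-(n-1)s^2.
\]
With $D_\theta=D+c(\theta)$ it follows that
\[
(k+s-1)\|\theta\psi\|\leq\|D_\theta\psi\|+2\Lambda^{-1}\|M\psi\|.
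\]
We have $k^2=\frac{31}{25}$ if $n=3$, and $k>2$ if $n\geq5$. In both cases $k+s-1>1$. So for large $\Lambda$ there is $q=q(n)<1$ such that
\[
\|\theta\psi\|\leq q\,\mathcal N,\qquad\text{where }\ \mathcal N^2=\|D_\theta\psi\|^2+l^2\|M\psi\|^2.
\]
Because $D_\theta=M^{-1/2}DM^{1/2}$, the product $(D_\theta\psi,M\psi)$ is real. Hence $\|(D_\theta\pm ilM)\psi\|=\mathcal N$, and
\[
\|(D\pm ilM)\psi\|\geq(1-q)\mathcal N.
\]
Also $\|D\psi\|\leq2\mathcal N$, and the first inequality in \eqref{eq:hardy} gives $\|\nabla\psi\|^2\leq2\|D\psi\|^2+\|M\psi\|^2$. Thus $lM$ is coercive, with $c_0=(1-q)^2/10$. Finally, replacing $M$ by $M_\mu$ adds the same nonnegative quantity $l^2\int(M_\mu^2-M^2)|\psi|^2$ to $\|(D\pm ilM)\psi\|^2$ and to $\|lM\psi\|^2$.
\end{proof}

\section{Estimates on the heat kernel}\label{sec:heat}

Let $Q$ be a smooth function bounded below by a constant $q>0$, and let $\beta$ be a smooth real one form. Put $H=\nabla^*\nabla+Q$ and $U_\pm=V\mp ic(\beta)$. Up to the sign $(-1)^j$, the terms of the Duhamel series for $e^{-t(H+U_\pm)}$ are
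\begin{equation}\label{eq:duhamel}
I_j^\pm(t)=\int_{s_0+\dots+s_j=t}e^{-s_0H}U_\pm e^{-s_1H}\cdots U_\pm e^{-s_jH}\,ds,
\end{equation}
where all $s_i\geq0$. The next proposition uses the auxiliary variable of \cite{BF} and Getzler's rescaling \cite{Ge}, with a variable weight similar to that of \cite{BL}. The connection $A$ enters the semigroups only through the maximum principle, so the constants do not depend on it.

\begin{prop}\label{prop:cancel}
There is $C_0$, depending only on $Y$, such that for $0\leq j\leq m$ and $t>0$,
\[
\left|\tr D\big(I_j^+(t)+I_j^-(t)\big)\right|\leq C\rk E\;e^{(C_0-q)t}\int_Y(W+|\beta|)^j.
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one coefficient.} Differentiate $\tr e^{-t(H-2zD+\zeta U_\pm)}$ at $z=0$ and compare coefficients of $\zeta^j$. This shows that $2t\tr(DI_j^\pm)$ is the derivative at $z=0$ of the trace of \eqref{eq:duhamel}, formed with $H-2zD$ in place of $H$. We therefore treat $z$ as a commuting variable with $z^2=0$.

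Fix $y\in Y$. Let $\mathcal C$ be the sum of two copies of the bundle $\operatorname{Hom}(S_y,S)$, with covectors acting by $c$ on the first copy and by $-c$ on the second. Let $\mathcal B$ be the orthogonal sum $\mathcal C\oplus z\mathcal C$. On $\mathcal B\otimes E$ consider
\[
\nabla^z_\xi=\nabla_\xi+z\,c(\xi),\qquad H^z=-\sum_a(\nabla^z)^2_{e_a,e_a}+Q,\qquad U=\tfrac\kappa4+c(F)-ic(\beta),
\]
where $e_a$ is an orthonormal frame. On the two copies, $H^z$ equals $H\mp2zD$ and $U$ equals $U_\pm$. Form \eqref{eq:duhamel} with $H^z$ and $U$, and apply its kernel at $(y,y)$ to $1=(\mathrm{id},\mathrm{id})\in\mathcal C_y$. The result is an element of $\mathcal B_y\otimes\operatorname{End}E_y$.

Since $n$ is odd, $\mathcal C_y$ is the complex Clifford algebra, with the orthogonal basis of monomials $e_I$. The difference of the traces on the two copies vanishes on every $e_I$ except $e_1\cdots e_n$. Let $K(y)\in\operatorname{End}E_y$ be the coefficient of $ze_1\cdots e_n$ in the element just defined. Then
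\begin{equation}\label{eq:top}
t\left|\tr D(I_j^++I_j^-)\right|\leq C\rk E\int_Y|K(y)|\,dy.
\end{equation}

\emph{Step 2: rescaling.} Take normal coordinates $x$ on a ball of fixed radius about $y$. Trivialize $TY$ and $S$, but not $E$, by radial parallel transport. Then $c(e_a)$ is left multiplication by $e_a$. The spin connection form $\Gamma$ is $O(|x|)$ and takes values in the span of the $e_ae_b$. The coframe is $e^a=dx^a+O(|x|^2)$.

Let $0\leq\chi\leq1$ be a fixed cutoff in this ball, equal to one near $y$, and let $\mathbf x=\sum x^ae_a$. Conjugation by $1+z\chi\mathbf x$ changes the connection form of $\nabla^z$ on $\mathcal B$ into $\Gamma+z\Gamma_1$, where
\[
\Gamma_1=\sum_ae^a\,e_a-d(\chi\mathbf x)+\chi[\mathbf x,\Gamma].
\]
The form $\Gamma_1$ has Clifford degree one and is $O(|x|^2)$. The same conjugation changes $U$ into $U+z\chi[\mathbf x,U]$, and both $U$ and $[\mathbf x,U]$ have Clifford degree at most two.

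Put $\tau=\min(t,1)$ and $\rho=\chi\cdot(\tau+|x|^2)+1-\chi$. On the ball, $\rho$ is comparable to $\tau+|x|^2$, and $|\nabla^i\log\rho|\leq C\rho^{-i/2}$ for $i=1,2$. Define
\[
\delta(z^ie_I)=\tau^{-i/2}\rho^{-\lceil|I|/2\rceil}z^ie_I\quad(i=0,1),\qquad\Theta=\delta\circ(1+z\chi\mathbf x).
\]
Outside the support of $\chi$, the map $\Theta$ only multiplies $z\mathcal C$ by $\tau^{-1/2}$. So it extends to an automorphism of $\mathcal B$ over all of $Y$.

Multiplication by $e_a$ or $e_ae_b$ changes $\lceil|I|/2\rceil$ by at most one. After conjugation by $\delta$, its nonzero matrix entries are therefore $\pm\rho^{-1}$, $\pm1$ or $\pm\rho$. Write $\Theta\nabla^z\Theta^{-1}=\nabla+B$, where $B$ acts trivially on $E$. On the ball,
\[
|B|\leq C\left(\rho^{-1/2}+\rho^{-1}|x|+\tau^{-1/2}\rho^{-1}|x|^2\right),
\]
and in $\nabla B$ either one factor $|x|$ is lost or one factor $\rho^{-1/2}$ is gained. Outside the ball, $B=\tau^{-1/2}z\,c(\cdot)$. Estimating $U$ in the same way, we get on all of $Y$
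\begin{equation}\label{eq:rescaled}
|B|\leq C\tau^{-\frac12},\qquad|\nabla B|\leq C\tau^{-1},\qquad|\Theta U\Theta^{-1}|\leq C\tau^{-1}(W+|\beta|).
\end{equation}

\emph{Step 3: a Gaussian bound.} By \eqref{eq:rescaled}, both $\Theta H^z\Theta^{-1}-q$ and its adjoint have the form
\[
\nabla^*\nabla+(Q-q)+B_1\cdot\nabla+B_0,\qquad|B_1|^2+|B_0|\leq C\tau^{-1}.
\]
A solution $\psi_s$ of either heat equation satisfies
\[
(\partial_s+\Delta)|\psi|^2\leq-2|\nabla\psi|^2+2|B_1||\nabla\psi||\psi|+2|B_0||\psi|^2\leq C\tau^{-1}|\psi|^2.
\]
The maximum principle and \eqref{eq:gauss} give
\[
|\psi_s(x)|^2\leq Ce^{Cs/\tau}\int h_{2s}(x,x')|\psi_0(x')|^2\,dx'.
\]
Let $k_s$ be the heat kernel of $\Theta H^z\Theta^{-1}-q$. By duality, for unit vectors $\phi,\phi''$ in the fibres over $x,x''$,
\[
\int\frac{|k_s(x,x')^*\phi|^2}{h_{2s}(x,x')}\,dx'+\int\frac{|k_s(x',x'')\phi''|^2}{h_{2s}(x',x'')}\,dx'\leq Ce^{Cs/\tau}.
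\]
We also have $h_{2s}(x,x')h_{2s}(x',x'')\leq Ch_{8s}(x,x'')^2$. The semigroup property and the Cauchy--Schwarz inequality now bound $k_{2s}$, and we conclude that
\begin{equation}\label{eq:kernel}
|k_s(x,x'')|\leq Ce^{Cs/\tau}h_{4s}(x,x'').
\end{equation}

\emph{Step 4: conclusion.} At $y$, the map $\Theta$ fixes $1$ and multiplies the coefficient of $ze_1\cdots e_n$ by $\tau^{-m-3/2}$. Let $f=W+|\beta|$. By \eqref{eq:rescaled} and \eqref{eq:kernel},
\begin{multline*}
|K(y)|\leq C\tau^{m+\frac32-j}e^{Ct/\tau-qt}\\
\times\int_{s_0+\dots+s_j=t}\int_{Y^j}h_{4s_0}(y,x_1)f(x_1)\cdots f(x_j)h_{4s_j}(x_j,y)\,dx\,ds.
\end{multline*}
Integrate in $y$. For $j\geq1$, use $\prod f(x_i)\leq\sum f(x_i)^j$, and in the $i$th term integrate out the other variables by \eqref{eq:gauss}. For every $j$ this gives
\[
\int_Y|K(y)|\,dy\leq C\tau^{m+\frac32-j}\,t^{j-\frac n2}\,e^{Ct/\tau-qt}\int_Yf^j\leq Ct\,e^{(C_0-q)t}\int_Yf^j.
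\]
The proposition follows from \eqref{eq:top}.
\end{proof}

\subsection{Bound on the massive heat trace}

We now fix $\Lambda$ so large that Proposition \ref{prop:coercive} holds and $\Lambda^2\geq C_0+1$. For $1\leq l\leq n+2$ and $\mu\geq0$ let
\[
P_{l,\mu}^\pm=(D\pm ilM_\mu)(D\mp ilM_\mu)=D^2+l^2M_\mu^2\mp il\,c(dM).
\]
These operators are positive and self-adjoint. We also introduce the scalar operators
\[
G_\mu=(\Delta+M^2+\mu^2)^{-1},\qquad J_\mu=wG_\mu w.
\]
By \eqref{eq:wform} we have $\|J_\mu\|\leq C$.

\begin{prop}\label{prop:massive}
The function $\tr(De^{-tP^+_{l,\mu}})$ is integrable over $t>0$, and
\[
\left|\int_0^\infty\tr\big(De^{-tP_{l,\mu}^+}\big)\,dt\right|\leq C\rk E\left(\frac1{1+\mu^2}\int_Yw^{n-1}+\tr\big(J_\mu^m\,wG_\mu^{3/2}w\big)\right).
\]
\end{prop}

\begin{proof}
We drop the indices $l,\mu$ from $P^\pm$. Taking real parts of traces in the identity $(D-ilM_\mu)e^{-tP^+}=e^{-tP^-}(D-ilM_\mu)$ gives $\tr(De^{-tP^+})=\tr(De^{-tP^-})$. So we may average over the two signs.

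We have $P^\pm=H+U_\pm$ with $Q=l^2M_\mu^2\geq C_0+1+\mu^2$ and $\beta=l\,dM$. Here $W+|\beta|\leq w^2$. Duhamel's formula gives
\[
e^{-tP^\pm}=\sum_{j=0}^m(-1)^jI_j^\pm(t)+(-1)^{m+1}\mathcal R^\pm(t),
\]
where $\mathcal R^\pm$ is \eqref{eq:duhamel} for $j=m+1$, with $P^\pm$ in place of the last $H$. By Proposition \ref{prop:cancel}, the sum over $j$ contributes at most the first term of the stated bound.

For the remainder we first note a crude estimate, whose constants may depend on $A$ and $\mu$. Let $I(t)$ be any integral of the form \eqref{eq:duhamel}, with $j$ bounded insertions between semigroups of positive Laplace type operators. The product of $D$ and half of the first semigroup has norm $O(s_0^{-1/2})$, and some $s_i$ is at least $t/(j+1)$. Hence
\begin{equation}\label{eq:crude}
\|DI(t)\|_{S_1}+\|I(t)\|_{S_1}=O\big(t^{j-\frac{n+1}2}\big)\quad\text{as }t\to0,
\end{equation}
with exponential decay as $t\to\infty$. In particular $D\mathcal R^\pm(t)$ is integrable in trace norm.

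Let $R=H^{-1}$ and $K=R^{1/2}U_\pm R^{1/2}$. By Proposition \ref{prop:coercive}, $1+K\geq c_0$. We have
\[
\int_0^\infty\mathcal R^\pm(t)\,dt=(RU_\pm)^{m+1}(P^\pm)^{-1}=R^{\frac12}K^{m+1}(1+K)^{-1}R^{\frac12}.
\]
By \eqref{eq:wform} we have $D^2\leq CH$. Hence $|D|\leq CH^{1/2}$ and $\|R^{1/4}DR^{1/4}\|\leq C$. So the remainder contributes at most
\begin{equation}\label{eq:rem}
C\big\|R^{\frac14}K^{m+1}(1+K)^{-1}R^{\frac14}\big\|_{S_1}.
\end{equation}
If $m+1=2j$, this is at most $C\|K^jR^{1/4}\|_{S_2}^2$. If $m+1=2j+1$, write $K=Z^*\sigma Z$ with $Z=wR^{1/2}$ and $\sigma=w^{-2}U_\pm$. Then $\|Z\|\leq C$, $|\sigma|\leq1$, and
\[
K(1+K)^{-1}=Z^*\left(\sigma-\sigma Z(1+K)^{-1}Z^*\sigma\right)Z.
\]
So in this case \eqref{eq:rem} is at most $C\|ZK^jR^{1/4}\|_{S_2}^2$. In both cases domination allows us to replace $R$ by $G_\mu$ and $U_\pm$ by $w^2$. This bounds \eqref{eq:rem} by
\[
C\rk E\,\tr\left(G_\mu^{1/2}\big(G_\mu^{1/2}w^2G_\mu^{1/2}\big)^{m+1}\right)=C\rk E\,\tr\big(J_\mu^m\,wG_\mu^{3/2}w\big).\qedhere
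\]
\end{proof}

\section{Bound on the eta invariant}\label{sec:bound}

For $1\leq l\leq n+2$ let $c_l=(-1)^{l-1}\binom{n+2}l$. Then $\sum c_l=1$, and $\sum c_ll^j=0$ for $1\leq j\leq n+1$. The expression $\sum c_l\,l\,f(l)$ is a constant multiple of the finite difference of $f$ of order $n+1$. Define
\[
\varphi(x)=\frac2\pi\sum_lc_l\arctan\frac lx,\qquad\varphi(0)=0.
\]
This function is odd and is $O(\langle x\rangle^{-n-2})$, and $\varphi(0\pm)=\pm1$. Let
\[
T_\mu=T(M_\mu),\qquad\xi(\mu)=\tr\varphi(T_\mu).
\]

\begin{prop}\label{prop:xi}
For every $\mu\geq0$,
\[
|\eta(D)-\xi(\mu)|\leq C\rk E\left(\frac1{1+\mu}\int_Yw^{n-1}+\tr J_\mu^{m+1}\right).
\]
\end{prop}

\begin{proof}
The family $T_\mu$ is analytic, and $\dot T_\mu=-\frac12(M_\mu^{-1}T_\mu+T_\mu M_\mu^{-1})$. An analytic branch of eigenvalues $\lambda$, with unit eigenvectors $\phi$, therefore satisfies
\begin{equation}\label{eq:branch}
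\dot\lambda=-\lambda\,(M_\mu^{-1}\phi,\phi).
\end{equation}
In particular no eigenvalue enters or leaves the kernel, and $\partial_\mu\log|\mu\lambda|=O(\mu^{-2})$ uniformly over the nonzero branches.

We first show that $\xi(\mu)\to\eta(D)$ as $\mu\to\infty$. Let $\vartheta(t)=\sum c_l\operatorname{erf}(l\sqrt t)$. This function is bounded, is $O(t^{(n+2)/2})$ at zero, and tends to one at infinity. From $\arctan(l/x)=\int_0^lx(x^2+s^2)^{-1}ds$ we get
\[
\xi(\mu)=\int_0^\infty\tr\big(\mu T_\mu\,e^{-t\mu^2T_\mu^2}\big)\,\vartheta(\mu^2t)\frac{dt}{\sqrt{\pi t}}.
\]
Up to unitary equivalence, $\mu T_\mu$ is the Dirac operator of the metric $(1+M/\mu)^2g$. These metrics form a smooth family in $\mu^{-1}\in[0,1]$. So the trace in the integrand is $O(t^{1/2})$ for small $t$, uniformly in $\mu\geq1$. By \eqref{eq:branch} it decays exponentially for large $t$, again uniformly. The claim follows from \eqref{eq:etaint} and dominated convergence.

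Next, \eqref{eq:branch} allows us to differentiate $\xi$ term by term. We have $-x\varphi'(x)=\frac2\pi\re\sum c_ll\,(x+il)^{-1}$, and the sum is $O(\langle x\rangle^{-n-2})$. Hence
\[
\xi'(\mu)=\frac2\pi\re\tr\sum_lc_ll\,(D+ilM_\mu)^{-1}.
\]
Each resolvent equals $\int_0^\infty(D-ilM_\mu)e^{-tP^+_{l,\mu}}\,dt$. The operator $P^+_{l,\mu}-D^2$ is a quadratic polynomial in $l$ with bounded coefficients. So the derivative of order $n+1$ in $l$ of the integrand is a sum of Duhamel integrals, each with at least $\frac{n+1}2$ insertions. By \eqref{eq:crude}, the finite difference $\sum c_ll(D-ilM_\mu)e^{-tP^+_{l,\mu}}$ is integrable in trace norm. We may thus take the trace under the integral, which gives
\[
\xi'(\mu)=\frac2\pi\sum_lc_ll\int_0^\infty\tr\big(De^{-tP_{l,\mu}^+}\big)\,dt.
\]

It remains to integrate Proposition \ref{prop:massive} from $\mu$ to $\infty$. The scalar kernels involved are nonnegative, and they decrease when the potential increases. Since $(\mu+s)^2\geq\mu^2+s^2$ and $\int_0^\infty(x+s^2)^{-3/2}ds=x^{-1}$,
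\begin{align*}
\int_0^\infty\tr\big(J_{\mu+s}^m\,wG_{\mu+s}^{3/2}w\big)\,ds&\leq\int_0^\infty\tr\big(J_\mu^m\,w(G_\mu^{-1}+s^2)^{-\frac32}w\big)\,ds\\
&=\tr J_\mu^{m+1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:sf}]
Take $\mu=0$ in Proposition \ref{prop:xi}. Since $w\geq1$ and $\|J_0\|\leq C$, Lemma \ref{lem:clr} gives
\[
|\eta(D)-\xi(0)|\leq C\rk E\int_Yw^n.
\]
By \eqref{eq:weyl}, Lemma \ref{lem:schatten} and Proposition \ref{prop:coercive},
\[
|\xi(0)|+N(M)\leq C\tr\langle T_0\rangle^{-n-1}\leq C\rk E\int_YM^n.
\]
As $\dim\ker D\leq N(M)$, the theorem follows from \eqref{eq:wnorm}.

By Lemma \ref{lem:sf}, the same bound holds for the number of eigenvalues of $D$ in $[-1,1]$. So \eqref{eq:approx} extends the bound on $\bar\eta$ to connections of class $W^{1,n/2}$. The corollary now follows from \eqref{eq:aps}.
\end{proof}

The splitting $S\otimes E$ was needed only on small balls, since $\mathcal C\otimes E$ is the sum of two copies of $\operatorname{Hom}(S_y,S\otimes E)$. So the argument applies to the Dirac operator of any Clifford module, with $F$ the twisting curvature.

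\section{Asymptotics of the spectral measure}\label{sec:measure}

In this section all bundles are line bundles, and $r$ runs through a sequence tending to infinity. As in \cite{S1}, we show that a rescaled spectral measure has an even limit with no atom at zero. Since the curvature is controlled only in $L^{n/2}$, we compare resolvents instead of heat kernels.

\begin{prop}\label{prop:measure}
For each $r$ let there be given a connection with curvature $F$, and a mass $\cM\geq c_0\sqrt r$ satisfying \eqref{eq:coercive}, with $c_0$ independent of $r$. Suppose that $F/r\to\mathfrak F$ in $L^{n/2}$ and $\cM/\sqrt r\to\mathfrak m$ in $L^n$. Put
\[
\nu_r=r^{-\frac n2}\sum_{\lambda\in\Spec T(\cM)}\delta_\lambda.
\]
Then for every integer $p\geq n+2$,
\begin{equation}\label{eq:moments}
\limsup_{r\to\infty}\int\langle\lambda\rangle^{-p}\,d\nu_r\leq Cp^{-\frac12}\int_Y\left(\mathfrak m^n+\mathfrak m\,|\mathfrak F|^m\right).
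\end{equation}
Every vague limit of the measures $\nu_r$ is even and has no atom at zero.
\end{prop}

\begin{proof}
Constants denoted $C'$ may also depend on $c_0,\mathfrak F,\mathfrak m$ and $p$. By Lemma \ref{lem:schatten} and \eqref{eq:coercive}, $\|X_\pm\|_{S_p}^p\leq C'r^{n/2}$ for $p\geq n+1$.

Divide $Y$, up to a null set, into finitely many disjoint open sets. Take each to be relatively compact in a volume preserving chart over which $S$ is unitarily trivialized. Fix a small $\delta>0$, and consider the cubes $Q$ of the grid of side $\delta^{-2}r^{-1/2}$ that lie in these sets. Let $F_Q$ and $\cM_Q$ denote averages over $Q$. Call $Q$ good if
\[
\|F-F_Q\|_{L^{n/2}(Q)}+\|\cM-\cM_Q\|_{L^n(Q)}\leq\delta.
\]
The assumed convergence gives $\sum_Q\int_Q(|F-F_Q|^{n/2}+|\cM-\cM_Q|^n)=o(r^{n/2})$. Hence the good cubes cover $Y$ up to a set of volume $o(1)$.

Let $Q$ be good. Let $A_Q$ be a linear potential for $F_Q$ that vanishes at the centre of $Q$. The Sobolev--Poincar\'e inequality for forms \cite{IL} gives a gauge on $Q$ in which $A=A_Q+b$, with $\|b\|_{L^n(Q)}\leq C\delta$. Let $D_Q$ be the Dirac operator on $\mathbb R^n$ with potential $A_Q$ and with Clifford multiplication frozen at the centre. Choose $0\leq\chi_Q\leq1$, supported in $Q$ and even about the centre. We take it equal to one on the concentric cube $(1-\delta)Q$, with $|d\chi_Q|\leq C\delta\sqrt r$. Summing over good cubes, put
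\[
\chi=\sum_Q\chi_Q,\qquad X'_\pm=\sum_Q\chi_Q\cM_Q(D_Q\pm i\cM_Q)^{-1}\chi_Q.
\]

Mehler's formula gives $\tr e^{-tD_Q^2}(x,x)\leq Ct^{-n/2}(1+t^m|F_Q|^m)$. For $p\geq n+1$, Jensen's inequality bounds the contribution of $Q$ to $\|X'_\pm\|_{S_p}^p$ by
\begin{multline*}
\tr\left(1_Q\langle D_Q/\cM_Q\rangle^{-p}1_Q\right)\\
\leq\frac{C|Q|}{\Gamma(p/2)}\int_0^\infty s^{\frac p2-1}e^{-s}\left(s^{-\frac n2}\cM_Q^n+s^{-\frac12}\cM_Q|F_Q|^m\right)ds.
\end{multline*}
So $\limsup r^{-n/2}\|X'_\pm\|_{S_p}^p$ is at most the right hand side of \eqref{eq:moments}.

We now compare $X'_\pm$ with $X_\pm$. Let $\psi=(D\pm i\cM)^{-1}f$ with $f\in L^2$, and put $n_Q=\|\nabla\psi\|_{L^2(Q)}+\|\cM\psi\|_{L^2(Q)}$. Then $\sum n_Q^2\leq C'\|f\|^2$ by \eqref{eq:coercive}. The Kato and Sobolev inequalities give $\|\psi\|_{L^{2n/(n-2)}(Q)}\leq C'n_Q$. Write
\[
(D_Q\pm i\cM_Q)(\chi_Q\psi)=\chi_Qf+e_Q.
\]
Pointwise on $Q$ we have
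\[
|e_Q|\leq C\big(1+|d\chi_Q|+|b|+|\cM-\cM_Q|\big)|\psi|+C\operatorname{diam}(Q)\,|\nabla\psi|.
\]
Hence $\|e_Q\|\leq C'\delta n_Q$ for large $r$. On $Q$,
\[
(\chi^2X_\pm-X'_\pm)f=\chi_Q^2(\cM-\cM_Q)\psi+\chi_Q\cM_Q(D_Q\pm i\cM_Q)^{-1}e_Q,
\]
and therefore $\|\chi^2X_\pm-X'_\pm\|\leq C'\delta$. Together with the $S_{n+1}$ bounds, this gives $\|\chi^2X_\pm-X'_\pm\|_{S_p}^p\leq C'\delta r^{n/2}$ for $p\geq n+2$.

By Lemma \ref{lem:schatten} we also have $\|(1-\chi^2)X_\pm\|_{S_p}^p\leq C'\int_{\chi\neq1}\cM^n$. The set $\{\chi\neq1\}$ has volume at most $C\delta+o(1)$, and the functions $r^{-n/2}\cM^n$ are uniformly integrable. We conclude that
\begin{equation}\label{eq:local}
\lim_{\delta\to0}\limsup_{r\to\infty}r^{-\frac n2}\|X_\pm-X'_\pm\|_{S_p}^p=0\qquad(p\geq n+2).
\end{equation}
With \eqref{eq:weyl}, this proves \eqref{eq:moments}. Letting $p\to\infty$ shows that a limit measure $\nu$ has no atom at zero.

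Finally, reflection through the centre of $Q$ fixes $\chi_Q$ and conjugates $D_Q$ to $-D_Q$. These reflections together conjugate $X'_\pm$ to $-X'_\mp$. By \eqref{eq:local} and H\"older's inequality, for $j+k\geq n+2$,
\[
\tr\big(X_+^jX_-^k\big)-(-1)^{j+k}\tr\big(X_-^jX_+^k\big)=o(r^{\frac n2}).
\]
So $\nu$ and its reflection give the same integral to each function $(\lambda+i)^{-j}(\lambda-i)^{-k}$ with $j+k\geq n+2$. The Stone--Weierstrass theorem, applied to the finite measure $\langle\lambda\rangle^{-n-3}\nu$, shows that $\nu$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:littleo}]
By \eqref{eq:approx} it suffices to treat smooth connections, provided we show that both $\eta(D)$ and the number of eigenvalues of $D$ in $[-1,1]$ are $o(r^{n/2})$. Passing to a subsequence, we may assume that $F/r\to\mathfrak F$ in $L^{n/2}$. Carry out the construction of Section \ref{sec:mass} for each $r$. Then $W/r\to\mathfrak W=C_1|\mathfrak F|$ in $L^{n/2}$.

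We claim that $v/r\to2\mathfrak W$ in $L^{n/2}$. Testing the inequality $2W\leq\Delta+v$ on fixed smooth functions shows that every weak limit of $v/r$ is at least $2\mathfrak W$. By \eqref{eq:vnorm}, the upper limit of the norms of $v/r$ is at most the norm of $2\mathfrak W$. Uniform convexity proves the claim. It follows that $M/\sqrt r$ converges in $L^n$, and by \eqref{eq:dvnorm} that $dM/r\to0$ in $L^{n/2}$. In particular the functions $r^{-n/2}w^n$ are uniformly integrable.

Fix $s\geq1$ and let $\mu=s\sqrt r$. Write $w^2=w_1^2+w_2^2$, where $w_1$ is the restriction of $w$ to the set $\{w^2\leq sr\}$. Then $\|w_1G_\mu w_1\|\leq1/s$ and $\|w_2G_\mu w_2\|\leq C$. The triangle inequality in $S_{m+1}$ for $G_\mu^{1/2}w^2G_\mu^{1/2}$, together with Lemma \ref{lem:clr}, gives
\[
\tr J_\mu^{m+1}\leq Cs^{-\frac12}\int_Yw^n+C\int_{w^2>sr}w^n.
\]
By Proposition \ref{prop:xi},
\[
\lim_{s\to\infty}\limsup_{r\to\infty}r^{-\frac n2}\big|\eta(D)-\xi(s\sqrt r)\big|=0.
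\]

For fixed $s$, Proposition \ref{prop:measure} applies to $\cM=M+s\sqrt r$. The function $\varphi$ is odd, is continuous away from zero, and is $O(\langle\lambda\rangle^{-n-2})$. The integrals $\int\langle\lambda\rangle^{-n-1}d\nu_r$ are bounded. Hence $r^{-n/2}\xi(s\sqrt r)=\int\varphi\,d\nu_r\to0$, and so $\eta(D)=o(r^{n/2})$.

For $\delta>0$ and large $r$, Lemma \ref{lem:sf} bounds the number of eigenvalues of $D$ in $[-1,1]$ by $N(\delta\cM)=r^{n/2}\nu_r([-\delta,\delta])$. Since no limit of $\nu_r$ has an atom at zero, the number of these eigenvalues is $o(r^{n/2})$.

The last assertion of the theorem follows from \eqref{eq:aps}, because $\CS(A_0,A_0+ra)=\cs(a)r^{m+1}+O(r^m)$.
\end{proof}

\section{Eta invariant of an oscillating connection}\label{sec:examples}

We now work on the trivial line bundle, and write $D_a$, $\bar\eta(a)$ and $\CS(a)$ for $D_{d+a}$, $\bar\eta(D_{d+a})$ and $\CS(d,d+a)$.

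Fix a smooth imaginary one form $\beta$, compactly supported in the unit ball of $\mathbb R^n$, with $\cs(\beta)\neq0$. Such forms exist, since the derivative of $\cs$ at a form $\beta'$ is a nonzero multiple of $(d\beta')^m$. For $y\in Y$ and large $k$, let $\beta_{y,k}$ be the pullback of $\beta$ under $x\mapsto kx$ in oriented normal coordinates at $y$. It is supported in a ball of radius $1/k$, and
\begin{equation}\label{eq:bump}
|\beta_{y,k}|\leq Ck,\quad|\nabla\beta_{y,k}|\leq Ck^2,\quad\CS(\epsilon\beta_{y,k})=\epsilon^{m+1}\cs(\beta)+O(k^{-2})
\end{equation}
for $0<\epsilon\leq1$. The functional $\CS$ is additive on forms with disjoint supports. We shall see that the spectral flow per bump is only $O(\epsilon^n)$, so that it cannot cancel the Chern--Simons term.

\begin{lem}\label{lem:oscillate}
Let $a$ be a smooth form vanishing on a small open geodesic ball $B$, and let $\delta>0$. Then there is $c_1>0$ with the following property. For every large $r$ there is a smooth form $b$, supported in $B$ and with $\|b\|_{C^1}\leq\delta$, such that
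\[
|\bar\eta(ra+rb+b')|\geq c_1r^{\frac n2}
\]
for all forms $b'$ with $\|b'\|_{C^1}\leq1$ that vanish near the supports of $a$ and $b$.
\end{lem}

\begin{proof}
Let $k=\sigma\sqrt r$, where $\sigma>0$ is small. The concentric ball $B'$ of half the radius contains at least $C^{-1}|B|k^n$ disjoint balls of radius $1/k$. Let $y_i$ be their centres, and put $rb=\epsilon\sum_i\beta_{y_i,k}$. By \eqref{eq:bump} we can fix $\sigma$ so that $\|b\|_{C^1}\leq\delta$ for all $\epsilon\leq1$. For fixed $\epsilon$ and large $r$,
\begin{equation}\label{eq:cslower}
|\CS(rb)|\geq C^{-1}\epsilon^{m+1}\sigma^n|B|\,r^{\frac n2}.
\end{equation}

Let $0\leq\chi\leq1$ be a smooth function supported in $B$ and equal to one on $B'$. Put $\mathfrak m=C_2\epsilon\sigma\chi+\delta'$ and $\cM=\mathfrak m\sqrt r$, where $C_2$ is the constant in \eqref{eq:bump} and $\delta'>0$. Then $|rb+b'|\leq\cM$ for large $r$. Since $da$ vanishes on $B$, we can choose $\delta'$ so small that
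\[
\int_Y\left(\mathfrak m^n+\mathfrak m\,|da|^m\right)\leq C\epsilon^n\sigma^n|B|.
\]
We have $|d\cM|=O(\sqrt r)$, $\cM^2\geq\delta'^2r$ and $|F_{ra}|=O(r)$. So for large $r$ the Lichnerowicz formula shows that $\cM$ is coercive for $D_{ra}$, with a constant independent of $r$. Lemma \ref{lem:sf} and \eqref{eq:moments} now give, for large $r$,
\begin{equation}\label{eq:sfupper}
|\SF(D_{ra},D_{ra+rb+b'})|\leq N(\cM)\leq C\epsilon^n\sigma^n|B|\,r^{\frac n2}.
\end{equation}

Since $n>m+1$, we can fix $\epsilon$ so that the bound in \eqref{eq:sfupper} is at most half of that in \eqref{eq:cslower}. Finally $\CS(b')=O(1)$, and $\bar\eta(ra)=o(r^{n/2})$ by Theorem \ref{thm:littleo}. The lemma follows from \eqref{eq:aps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Apply Lemma \ref{lem:oscillate} with $a=b'=0$ and a small $\delta$.

(2) Fix distinct points $y_1,\dots,y_N$ and let $b=\epsilon\sum_i\beta_{y_i,k}$. Using logarithmic cutoffs, choose functions $0\leq\chi_i\leq1$ with disjoint supports, equal to one near $y_i$, such that $\sum\|d\chi_i\|_{L^n}^2\leq1$. Since $\|\beta_{y_i,k}\|_{L^n}\leq C$, the Sobolev inequality gives, for large $k$,
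\[
\|c(b)\psi\|^2\leq C\epsilon^2\sum_i\|\chi_i\psi\|_{H^1}^2\leq C\epsilon^2\|\psi\|_{H^1}^2.
\]
Fix $\lambda>0$ with $\pm\lambda\notin\Spec(D_0)$. For a small $\epsilon$ that does not depend on $N$, the operators $D_{sb}\pm\lambda$ are then invertible for $0\leq s\leq1$. Hence $|\SF(D_0,D_b)|\leq C$.

As $k\to\infty$, we have $\CS(b)\to N\epsilon^{m+1}\cs(\beta)$, while $\|db\|_{L^p}^p=O(Nk^{2p-n})\to0$. Since $N$ is arbitrary, (2) follows from \eqref{eq:aps}.

(3) Choose disjoint small open balls $B_1,B_2,\dots$ and let $r_0=1$. Suppose that $b_i$ and $r_i$ have been defined for $i<j$. Apply Lemma \ref{lem:oscillate} to the form $\sum_{i<j}b_i$, the ball $B_j$ and $\delta=2^{-j}/r_{j-1}$. Choose $r_j\geq2r_{j-1}$ so large that its conclusion holds and $j\,\varepsilon(r_j)\leq c_1$. Let $b_j$ be the resulting form.

The series $a=\sum b_j$ converges in $C^1$. The form $b'=r_j\sum_{i>j}b_i$ has $C^1$ norm at most one, and it vanishes on $B_1\cup\dots\cup B_j$. Therefore $|\bar\eta(r_ja)|\geq j\,\varepsilon(r_j)\,r_j^{n/2}$ for every $j$.
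\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} L. Alvarez-Gaum\'e, S. Della Pietra and G. Moore, \emph{Anomalies and odd dimensions}, Ann. Physics 163 (1985), 288--317.

\bibitem{APS1} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{APS3} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 71--99.

\bibitem{BF} J.-M. Bismut and D. S. Freed, \emph{The analysis of elliptic families. II}, Comm. Math. Phys. 107 (1986), 103--163.

\bibitem{BL} J.-M. Bismut and G. Lebeau, \emph{Complex immersions and Quillen metrics}, Publ. Math. IH\'ES 74 (1991).

\bibitem{CG} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985), 1--34.

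\bibitem{CGS} D. Cristofaro-Gardiner and N. Savale, \emph{Sub-leading asymptotics of ECH capacities}, Selecta Math. 26 (2020); arXiv:1811.00485.

\bibitem{Cw} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. 106 (1977), 93--100.

\bibitem{DL} X. Dai and Y. Li, \emph{Asymptotic spectral flow}, arXiv:2207.04811.

\bibitem{FL} R. L. Frank and M. Loss, \emph{Which magnetic fields support a zero mode?}, J. Reine Angew. Math. 788 (2022), 1--36.

\bibitem{Ge} E. Getzler, \emph{A short proof of the local Atiyah--Singer index theorem}, Topology 25 (1986), 111--117.

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980), 27--37.

\bibitem{Hi} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986), 151--162.

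\bibitem{IL} T. Iwaniec and A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993), 25--79.

\bibitem{LS} D. Levin and M. Solomyak, \emph{The Rozenblum--Lieb--Cwikel inequality for Markov generators}, J. Anal. Math. 71 (1997), 173--193.

\bibitem{Li} E. H. Lieb, \emph{Bounds on the eigenvalues of the Laplace and Schroedinger operators}, Bull. Amer. Math. Soc. 82 (1976), 751--753.

\bibitem{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris 321 (1995), 1537--1541.

\bibitem{Ro} G. V. Rozenblum, \emph{Distribution of the discrete spectrum of singular differential operators}, Dokl. Akad. Nauk SSSR 202 (1972), 1012--1015.

\bibitem{S1} N. Savale, \emph{Asymptotics of the eta invariant}, Comm. Math. Phys. 332 (2014), 847--884.

\bibitem{S2} N. Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, Anal. PDE 10 (2017), 1793--1844.

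\bibitem{S3} N. Savale, \emph{A Gutzwiller type trace formula for the magnetic Dirac operator}, Geom. Funct. Anal. 28 (2018), 1420--1486.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, second edition, Amer. Math. Soc., 2005.

\bibitem{T1} C. H. Taubes, \emph{Asymptotic spectral flow for Dirac operators}, Comm. Anal. Geom. 15 (2007), 569--587.

\bibitem{T2} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007), 2117--2202.

\bibitem{Ts} C.-J. Tsai, \emph{Dirac spectral flow on contact three manifolds I: eigensection estimates and spectral asymmetry}, arXiv:1307.4604.

\end{thebibliography}

\end{document}
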